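\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\begin{center}
{\Large\textbf{The infinite Fibonacci groups and a weight test}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Edjvet and Juh\'asz that the relative presentation $\langle t,u\mid t^5,\,t^2utu^{-n}\rangle$ is aspherical for all $n\geq 7$. It follows that the Fibonacci groups $F(7+5k,5)$ and $F(8+5k,5)$ are infinite for $k\geq 0$, which is the last step in the classification of the finite groups $F(r,n)$. The proof uses one table of weights and two rules for moving weight between adjacent corners.

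\medskip
\noindent\textbf{Mathematics Subject Classification}: 20F05, 57M07.

\noindent\textbf{Keywords}: Fibonacci groups; relative asphericity; weight test.
\end{abstract}

\section{Introduction}

For $r,n>1$ the generalised Fibonacci group is
\[
F(r,n)=\langle x_0,\ldots,x_{n-1}\mid x_ix_{i+1}\cdots x_{i+r-1}=x_{i+r}\ \ (0\leq i<n)\rangle ,
\]
with subscripts taken modulo $n$. The problem of deciding which of these groups are finite goes back to Conway \cite{Con}. Work of many authors (see the survey \cite{Tho} and the later papers \cite{Pri,Cha}) left only the groups $F(7+5k,5)$ and $F(8+5k,5)$ undecided. Edjvet and Juh\'asz \cite{EJ} showed that these are infinite, and so obtained the following classification.

\begin{theorem}\label{class}
The group $F(r,n)$ is finite precisely in the following cases:
\begin{enumerate}
\item[(i)] $r\equiv 0$ or $1 \pmod n$;
\item[(ii)] $n=4$ and $r\equiv 2\pmod 4$;
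\item[(iii)] $(r,n)\in\{(2,3),(2,5),(2,7),(3,5),(3,6)\}$.
\end{enumerate}
\end{theorem}

Following Bogley and Pride \cite{BP}, call a relative presentation \textit{aspherical} if each connected spherical picture over it contains a dipole. (This is the definition used in \cite{EJ}; in \cite{BEW} the property is called diagrammatic reducibility.) The contribution of \cite{EJ} to Theorem \ref{class} rests on the next result, in which the coefficient group is $\langle t\mid t^5\rangle$. Our purpose is to give a new proof of it.

\begin{theorem}\label{asph}
For every $n\geq 7$ the relative presentation $\mathcal{P}_n=\langle t,u\mid t^5,\,t^2utu^{-n}\rangle$ is aspherical.
\end{theorem}

\begin{corollary}\label{inf}
For every $n\geq 7$ the element $u$ has infinite order in the group $G_n$ defined by $\mathcal{P}_n$.
\end{corollary}

The proof of Theorem \ref{asph} in \cite{EJ}, which is the only one we know of, is a curvature distribution argument of nearly seventy pages with more than fifty figures. We take our starting point from Section 3 of that paper: one keeps a single edge from each face of a spherical diagram, passes to an innermost component, and classifies the corners that result. (For related work on relators of free product length four see \cite{EJ4,BEW}.) Our final count is a form of the weight test of Sieradski \cite{Sie}, Gersten \cite{Ger} and Bogley and Pride \cite{BP}, with local transfers in the spirit of curvature distribution.

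The saving comes from two sources. We move weight only between adjacent corners, at three kinds of vertex. We then estimate regions of all degrees together, by means of a height function and a signed count of corners, so that no list of small regions is needed. No bridge moves or computer calculations are used.

In Section 2 we deduce Corollary \ref{inf} and Theorem \ref{class} from Theorem \ref{asph}. The proof of Theorem \ref{asph} occupies Sections 3--6 and is self-contained.

\section{Fibonacci groups}

We use the following general fact \cite[(0.4)]{BP}. Suppose that a one-relator relative presentation is aspherical, and that its relator is not a proper power and is conjugate neither to its inverse nor to a coefficient. Then every finite subgroup of the group it defines is conjugate into the coefficient group.

By Theorem \ref{asph} this applies to $\mathcal{P}_n$ for $n\geq7$. The homomorphism $G_n\to\mathbb{Z}_{n-1}$ given by $t\mapsto0$, $u\mapsto1$ shows that $u$ is not conjugate into $\langle t\rangle$. This proves Corollary \ref{inf}.

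Now extend $F(r,5)$ by a cyclic group $\langle\tau\rangle$ of order 5, acting by $\tau x_i\tau^{-1}=x_{i+1}$. With $y=x_0\tau$, the semidirect product has the presentation
\[
\langle \tau,y\mid \tau^5,\ y^r=\tau^ry\tau^{-1}\rangle .
\]
If $r\equiv3\pmod5$, put $t=\tau^{-1}$ and $u=y$. If $r\equiv2\pmod5$, put $t=\tau^{-2}$ and $u=y^{-1}$. In both cases the second relation becomes $u^r=t^2ut$, so $F(r,5)$ has index 5 in $G_r$. Hence $F(7+5k,5)$ and $F(8+5k,5)$ are infinite for all $k\geq0$. All other cases of Theorem \ref{class}, and the structure of the finite groups listed there, were known before \cite{EJ}; see \cite{Tho,Pri,Cha} and the further sources collected in \cite[Section 2]{EJ}.

\section{The amended diagram}

Fix $n\geq7$. We think of the relation as $w=t^2ut$, where $w$ stands for $u^n$.

By a \textit{map} we mean a finite connected graph in the oriented 2-sphere, with at least one edge and with loops and multiple edges allowed, together with the following data. Each edge is directed, and has one side marked $u$ and the other marked $w$. Either one vertex or one region is declared \textit{exceptional}. All other vertices and regions are \textit{ordinary}.

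An edge whose left side is marked $w$ carries the number $2$ at its initial end and $1$ at its terminal end. Any other edge carries $-2$ and $-1$ respectively. The \textit{label} of a vertex is the cyclic sequence of numbers around it. The boundary of a region is a cyclic sequence of \textit{steps} $u^{\pm1},w^{\pm1}$, read from the sides facing the region, with exponent $+1$ when the edge is followed forwards. Each corner has one of the following \textit{types}; the steps are listed up to inversion, and the numbers up to order.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|l|l|l|}
\hline
\text{type}&\text{the two edges}&\text{steps}&\text{numbers}\\ \hline
a&\text{both incoming}&uw^{-1}&\pm(1,1)\\
b&\text{both outgoing}&u^{-1}w&\pm(2,2)\\
c&\text{one of each}&uw,\ wu&\pm(1,-2)\\
s&\text{one of each}&uu,\ ww&\pm(1,2)\\
\ast&\text{both incoming or both outgoing}&\text{a cancelling pair}&(1,-1),\ (2,-2)\\ \hline
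\end{array}
\]
A corner $\ast$ is written $\ast_u$ or $\ast_w$ according to the letter that cancels.

Let $p$ and $q$ be the exponent sums of $u$ and $w$ in the boundary of a region. If $p+nq=0$, the corners of the region can be given integer \textit{heights} so that a step $u$ rises by $1$ and a step $w$ rises by $n$. We write $m$ and $M$ for the least and greatest of these heights.

A map is \textit{admissible} if the label of each ordinary vertex has sum $0$ modulo $5$, and each ordinary region satisfies $p+nq=0$ and the following conditions.
\begin{enumerate}
\item[\textbf{R1}.] If $q=0$ then $M-m>n$.
\item[\textbf{R2}.] No corner $\ast_w$ has height $m$ or $M$.
\item[\textbf{R3}.] Each corner at an ordinary vertex of degree 2 has height in $[m+2,M-2]$.
\end{enumerate}

\begin{lemma}\label{exists}
If $\mathcal{P}_n$ is not aspherical then an admissible map exists.
\end{lemma}

\begin{proof}
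Take a connected spherical picture with no dipole, and let $\bs D$ be the dual cell decomposition of the sphere. Each face of $\bs D$ is bounded by two directed paths with the same ends: a \textit{short side} of one edge and a \textit{long side} of $n$ edges. The initial and terminal corners of the face are labelled $t^2$ and $t$ if it lies to the left of its short side, and $t^{-2}$ and $t^{-1}$ otherwise. Its remaining corners, which we call \textit{middle} corners, have trivial label. The product of the labels around a vertex is trivial, except perhaps at the vertex $v_\infty$ dual to the outer region of the picture. As there is no dipole, no edge occupies the same position in the faces on its two sides.

Let $\bs K$ be the union of the short sides. Each edge of $\bs K$ is short on exactly one side; mark that side $w$ and the other $u$. The numbers at a vertex of $\bs K$ are then the exponents of the non-trivial corner labels of $\bs D$ there.

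If $\bs K$ is connected, take it as our map, and choose an exceptional vertex, namely $v_\infty$ if $v_\infty\in\bs K$. Otherwise at least two components of $\bs K$ are innermost, in the sense that one complementary region contains all the other components. Take as our map an innermost component not containing $v_\infty$, with that region exceptional. In either case the condition on vertices holds, and each ordinary region $\Delta$ is an open disc disjoint from $\bs K$.

Number the corners of a face in $\Delta$ by consecutive integers along its long side. Continue the numbering from face to face so that it agrees across each edge inside $\Delta$. This is consistent around an interior vertex, where all corners receive the same number, and therefore throughout the disc $\Delta$. Each corner of $\Delta$ is a fan of corners of $\bs D$, all with the same number. These numbers are heights for $\Delta$, and so $p+nq=0$.

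Each face in $\Delta$ now spans a subinterval of $[m,M]$ of length $n$. Since there is no dipole,
\begin{equation}\label{diff}
\text{faces meeting along an edge inside $\Delta$ span different intervals.}
\end{equation}
The faces in $\Delta$ correspond to the steps $w^{\pm1}$ of its boundary. If $q=0$ there are at least two of them, and \eqref{diff} gives R1.

Finally consider a corner $\ast$ of $\Delta$, of height $h$. For $\ast_u$ its fan consists of middle corners. For $\ast_w$ all corners of the fan but the first and last are middle corners. The edges of the fan change between incoming and outgoing exactly at the middle corners, so the number of these is even. It is not zero: this is clear for $\ast_u$, and follows from \eqref{diff} for $\ast_w$. Two consecutive middle corners give, by \eqref{diff}, two different intervals of length $n$ with $h$ in their interiors. Hence $m+2\leq h\leq M-2$. This proves R2. It also proves R3, since an ordinary vertex of degree 2 has a label of the form $(i,-i)$.
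\end{proof}

\begin{lemma}\label{minimal}
In an admissible map with as few edges as possible, every ordinary vertex has degree at least $3$.
\end{lemma}

\begin{proof}
No ordinary vertex has degree 1. Suppose that an ordinary vertex $v$ has degree 2, and so has label $(i,-i)$. Its edges $e_1,e_2$ are distinct, and the numbers at their other ends $v_1,v_2$ also cancel.

If $v_1\neq v_2$, contract $e_1\cup e_2$ to a point, which is to be exceptional if $v_1$ or $v_2$ was. The sum of its label is the total of the sums at $v_1$ and $v_2$. Some edge remains, as $v_1$ and $v_2$ cannot both have degree 1.

If $v_1=v_2$, then $e_1\cup e_2$ bounds a disc whose interior does not contain the exceptional vertex or region. Keep only this disc, and collapse its boundary to a point, which becomes the exceptional vertex of a new sphere. Some edge remains, since by R3 an ordinary region cannot be bounded by $e_1$ and $e_2$ alone.

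In both cases the boundary of a surviving ordinary region changes only by the cancellation of its corners $\ast$ at $v$. This preserves $p$ and $q$, and by R3 it preserves $m$ and $M$. So R1 still holds. A cancellation can produce a corner $\ast_w$ at a height where there was none only by removing a corner $\ast_u$. The two heights then differ by 1, so R3 shows that R2 still holds. Finally R3 still holds, because the new vertex is ordinary of degree 2 only if $v_1$ and $v_2$ both were. We have found a smaller admissible map, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{asph}}

Suppose that $\mathcal{P}_n$ is not aspherical. By Lemmas \ref{exists} and \ref{minimal} we may fix an admissible map whose ordinary vertices have degree at least 3.

Two corners at a vertex are \textit{adjacent} if a single edge separates them. Two corners of a region are \textit{neighbours} if a single step joins them. In the latter case the corner at the initial end of the edge is \textit{below} the other. We name three kinds of ordinary vertex by their cyclic sequences of corners:
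\[
\text{A}:\ acc,\qquad\quad \text{B}:\ bss,\qquad\quad \text{C}:\ bbcc.
\]
Give each corner an initial weight according to the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|cccccc|}
\hline
&a&b&c&s&\ast_u&\ast_w\\ \hline
\text{at an A-vertex}&1&&2&&&\\
\text{at a B-vertex}&&1&&2&&\\
\text{at a C-vertex}&&2&3&&&\\
\text{at any other vertex}&3\text{ or }4&3&3&2&3&1\\ \hline
\end{array}
\]
In the last row a corner $a$ has weight 4 if it is adjacent to a corner $c$, and weight 3 otherwise. For each edge $e$, now make the following transfers between the two corners at its initial end.
\begin{enumerate}
\item[\textbf{T1}.] Suppose that $e$ begins and ends at A-vertices. Both corners are then of type $c$; one is below an $a$ and the other is below a $c$. The former takes 2 from the latter.
\item[\textbf{T2}.] Suppose that $e$ begins at a B- or C-vertex. A corner $b$ that is below a $c$ along $e$ takes 1 from the corner on the other side of $e$, except when that corner is a $c$ and $e$ ends at an A-vertex.
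\end{enumerate}
From now on \textit{weight} means weight after the transfers. All weights are non-negative, and the total at each vertex is unchanged. One may think of weight $k$ as an exterior angle $k\pi/5$. The next two statements are proved in Sections 5 and 6.

\begin{proposition}\label{vert}
An ordinary vertex of degree $d$ has total weight at most $5d-10$.
\end{proposition}

\begin{proposition}\label{reg}
An ordinary region has total weight at least $10$.
\end{proposition}

Let the map have $V$ vertices, $E$ edges and $R$ regions, and sum the weights first by regions and then by vertices. An exceptional vertex of degree $d$ has weight at most $4d$, and an exceptional region has weight at least 0. In these two cases respectively we obtain
\[
10R\leq 10E-10(V-1)\qquad\text{or}\qquad 10(R-1)\leq 10E-10V .
\]
Either inequality gives $V-E+R\leq1$, contrary to Euler's formula. This proves Theorem \ref{asph}.

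\section{Proof of Proposition \ref{vert}}

We may work with the initial weights. Labels are listed up to rotation, reversal and change of sign.

If $d=3$, the label is $(1,1,-2)$ or $(2,2,1)$. These are the A- and B-vertices, and each has weight 5.

Let $d=4$. If there is no corner $\ast$, the label is $(1,1,1,2)$, $(2,2,2,-1)$ or $(1,2,-1,-2)$. The corners are $aass$, $bbcc$ or $scsc$, and the weight is 10.\footnote{The third label, which is $zx^{-1}\tilde\lambda y^{-1}$ in the notation of \cite{EJ}, is not listed in Lemma 3.4 of the arXiv version of that paper. It needs no special treatment here.} Otherwise the label is $(i,j,-j,-i)$, with corners $x{\ast}x{\ast}$ for some type $x$. If $x=s$, the weight is at most $2+3+2+3$. If $x\in\{a,b,c\}$, the two corners $\ast$ are $\ast_u$ and $\ast_w$, and the weight is 10. If $x=\ast$, then $\ast_u$ and $\ast_w$ alternate, and the weight is 8.

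Let $d=5$. The bound is clear unless some corner has weight 4. In that case the label is $(1,1,-2,i,-i)$, and for $i=1,2,-1,-2$ the corners are
\[
acc{\ast}{\ast},\qquad ac{\ast}{\ast}c,\qquad acs{\ast}a,\qquad acb{\ast}s .
\]
Each of these has just one corner of weight 4, and has a corner $s$ or $\ast_w$. So the weight is at most 15.

Let $d\geq6$. It is enough to show that at most $2d-10$ corners have weight 4. A corner $c$ has only one incoming edge, so it is adjacent to at most one $a$. Hence at most $\lfloor d/2\rfloor$ corners have weight 4, which suffices for $d\geq7$. For $d=6$, three such corners would require three $a$'s and three $c$'s. This is impossible, since the edges change between incoming and outgoing an even number of times around a vertex. \hfill$\Box$

\section{Proof of Proposition \ref{reg}}

Let $\Delta$ be an ordinary region. A \textit{run} is a maximal sequence of consecutive corners $c$ of $\Delta$. Height is strictly monotone along a run, so it has a top corner and a bottom corner.

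\begin{lemma}\label{local}
The weights in $\Delta$ have the following properties.
\begin{enumerate}
\item[(i)] Each $a$, $b$, $s$ or $\ast_w$ has weight at least $1$, each run at least $2$, and each $\ast_u$ at least $3$.
\item[(ii)] Two neighbouring corners $s$ have total weight at least $3$.
\item[(iii)] If a corner $a$ has $j$ neighbours $c$, then it and their $j$ runs have total weight at least $1+3j$.
\item[(iv)] A corner $b$ with neighbours $c,c$ has weight at least $2$. If its neighbours are $c,s$, then the $b$ and the $s$ have total weight at least $3$.
\item[(v)] If the corners of $\Delta$ are $ac^kbc^l$ with $k,l\geq1$, then $\Delta$ has weight at least $10$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A corner $c$ has weight less than 2 only if it loses weight by T1, which does not happen to the top corner of a run. The other claims are immediate.

(ii) Suppose that the lower $s$ has weight 1. By T2 the upper $s$ is adjacent to a $c$. It is therefore not at a B-vertex, and has weight 2.

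(iii) If the $a$ is not at an A-vertex, the total is at least $3+2j\geq1+3j$. If it is, then each $c$ below it has weight 4 when at an A-vertex, by T1, and weight 3 otherwise, by the exception in T2.

(iv) Suppose that a corner $b$ with a neighbour $c$ has weight 1. Then it is at a C-vertex, and across the edge $e$ separating the two $b$'s it loses 1 and gains nothing. So along $e$ the other $b$ is below a $c$, while our $b$ is not. If our $b$ is below an $s$, then that $s$ is adjacent to a $c$, and has weight 2.

(v) By (iii) and (iv) we may assume that the $b$ has weight exactly 2, and we must show that the remaining corners have weight at least 8. The $b$ is then at a C-vertex. It loses 1 to the other $b$ and receives nothing from the adjacent $c$. By the second of these facts, one run $\rho$ has its bottom corner at an A-vertex. By the first, the bottom corner of the other run $\rho'$ is adjacent to a $c$ across an incoming edge, and so is not at an A-vertex.

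Suppose that the $a$ is at an A-vertex. As in (iii), $\rho'$ has weight at least 3, and the top corner of $\rho$ has weight 4 or 3 according as it is or is not at an A-vertex. If it is not, then the highest corner of $\rho$ at an A-vertex has weight 2. Either way the total is at least $1+3+4$.

Suppose that the $a$ is not at an A-vertex. The total is at least $3+2+3$ unless $\rho'$ has weight 2. The top and bottom corners of $\rho'$ each have weight at least 2, so in that event $\rho'$ is a single corner, which has lost 1 by T2. But then the $a$ is adjacent to a $c$, and the total is at least $4+2+2$.
\end{proof}

Suppose for a contradiction that $\Delta$ has weight at most 9. Call the steps $u,w^{-1}$ \textit{positive} and the steps $u^{-1},w$ \textit{negative}. At a corner $a$, $b$ or $s$ the two steps have the same sign. We call such a corner \textit{steady}, and give it that sign. At a corner $c$ or $\ast$ the sign changes, and we call such a corner a \textit{flip}. The number of flips is even, and neighbouring steady corners have the same sign.

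Let there be $N_+$ positive and $N_-$ negative steady corners, and put $N=N_++N_-$. Sharing the sign of each step equally between its two ends gives
\begin{equation}\label{sign}
N_+-N_-=p-q=-(n+1)q .
\end{equation}
By Lemma \ref{local}(i), the weight of $\Delta$ is at least $N+\Phi$, where
\[
\Phi=2\,\#\{\text{runs}\}+3\,\#\{\text{corners }\ast_u\}+\#\{\text{corners }\ast_w\}.
\]
Parts (ii)--(iv) of the lemma improve on this bound, and we refer to the improvements as \textit{gains}.

Suppose first that $q\neq0$. By \eqref{sign}, $N\geq n+1\geq8$, so $\Phi\leq1$ and there are no flips. Then $N=(n+1)|q|$, so $|q|=1$ and the boundary of $\Delta$ is $(u^nw^{-1})^{\pm1}$. There are $n-1\geq6$ consecutive corners $s$, which gain 3 by Lemma \ref{local}(ii). This is a contradiction.

From now on $q=0$. Thus $N_+=N_-\leq4$, and $M-m>n$ by R1. If a corner $\ast_w$ has its neighbours at height $M$, then by R2 both are of type $a$. We cancel the two $w$-steps from the boundary word and regard these three corners as a single $\ast_u$, of weight at least 3. We do the same at height $m$. This preserves R1, R2, equation \eqref{sign} and the estimates of Lemma \ref{local}. So we may assume that
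\begin{equation}\label{nospur}
\text{no corner of height $m$ or $M$ has a neighbour $\ast_w$.}
\end{equation}

By R2 some $u$-step has an end at height $M$. Extend it to a maximal path $U^+$ of consecutive $u$-steps. This path does not reach height $M-n$, for it would then pass through $n-1>4$ corners $s$ of the same sign. Hence it is not the whole boundary, and the $w$-steps at both its ends lead downwards. Each end of $U^+$ is therefore a corner $a$ or the top corner of a run. In the same way there is a path $U^-$ reaching height $m$, each of whose ends is a corner $b$ or the bottom corner of a run. The two paths are disjoint.

Call such a path \textit{plain} if it has no corner $\ast_u$. The corners of a plain path are $xs^jc$ with $j\geq0$, where $x$ is an $a$ of height $M$ or a $b$ of height $m$. We write $x'$ for the neighbour of $x$ along its $w$-step. By \eqref{nospur}, $x'$ is not of type $\ast$.

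If neither path is plain, their corners $\ast_u$ contribute at least 6 to $N+\Phi$. Their four ends contribute at least 4, since a run contains at most two of them. Thus at least one path is plain.

If exactly one is plain then $\Phi\geq5$. If both are plain then $\Phi\geq4$. This is clear unless their corners $c$ belong to the same run. Such a run lies on a path $u(wu)^k$, and so has an even number of corners. Steady corners of both signs occur, so there are at least two more flips, and again $\Phi\geq4$. It follows that $N=2$ or $N=4$.

\medskip
\noindent\textbf{Case 1: $\bs{N=2}$.} The two steady corners are not neighbours. So, for a plain path, both neighbours of $x$ are of type $c$. By Lemma \ref{local}(iii) or (iv), $x$ and its two runs have weight at least 6. The other steady corner adds at least 1, so there is no $\ast_u$, and both paths are plain. Now the $a$ and its two runs have weight at least 7, and the $b$ has weight at least 2. Hence there is no $\ast_w$ either. The corners of $\Delta$ are therefore $ac^kbc^l$, contrary to Lemma \ref{local}(v).

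\medskip
\noindent\textbf{Case 2: $\bs{N=4}$.} No three consecutive corners are steady. So, for a plain path, either $j=0$, or $j=1$ and $x'$ is a $c$. In particular $x$ has a neighbour $c$.

If $U^+$ is plain, we gain 1 by Lemma \ref{local}(iii). If $U^-$ is plain, we gain 1 by Lemma \ref{local}(iv), unless $j=0$ and $x'$ is an $a$. In that event the other neighbour of $x'$ is a flip, so it is a $c$ or a $\ast_u$. If it is a $c$, we gain 1 by applying Lemma \ref{local}(iii) to $x'$. The gains for $U^+$ and $U^-$ involve different corners, since in the last case $x'$ has height $m+n<M$. Thus the weight is at least $4+4+2$ if both paths are plain, and at least $4+5+1$ if only one is, unless there are consecutive corners $\ast_u\,a\,b\,c$ with the $b$ at height $m$.

In this remaining situation the bound $N+\Phi\leq9$ shows that this $\ast_u$ and one run contain all the flips. Every steady corner is therefore a neighbour of the $\ast_u$ or of a corner of the run. The $\ast_u$ has height $m+n-1\leq M-2$. So a corner of height $M$ is an $a$ which is not a neighbour of the $\ast_u$, and it must have a neighbour $c$. Lemma \ref{local}(iii) now gives weight at least $4+5+1$, a final contradiction. \hfill$\Box$

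\end{document}
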